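\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PA}{\ensuremath{\mathrm{PrA}}}
\newcommand{\PPA}{\ensuremath{\mathrm{PrA}[t]}}
\newcommand{\cl}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\AEXP}[1]{\ensuremath{\mathsf{#1AEXP}_{\mathrm{pol}}}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\renewcommand{\vec}{\bm}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Elim}{Elim}
\newcommand{\Mul}{\mathit{Mul}}
\newcommand{\Get}{\mathit{Get}}
\newcommand{\Good}{\mathit{Good}}
\newcommand{\Test}{\mathit{Test}}
\newcommand{\Code}{\mathit{Code}}
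\newcommand{\cell}{\mathit{cell}}

\title{One Parameter Adds One Exponential to Presburger Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of one-parametric Presburger arithmetic, in which
variables may be multiplied by an integer parameter~$t$. Mansutti and Starchak
proved that this theory has effective quantifier elimination once integer
division by polynomials in~$t$ is allowed, but obtained no elementary bound for
arbitrary formulae. We eliminate quantifiers in quadruply exponential time, and
in triply exponential time when the number of quantifier blocks is fixed.

We then show that satisfiability, universality and finiteness are complete for
alternating triply exponential time with polynomially many alternations. This
is one exponential above Berman's class for Presburger arithmetic. For every
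fixed number $k\ge2$ of blocks, each problem is complete for a level of the
weak doubly exponential hierarchy, which we identify. The lower bounds use the
parameter as the second argument of G\"odel's $\beta$-function.
\end{abstract}

\section{Introduction}

The complexity of Presburger arithmetic (\PA), the theory of
$\langle\Z;0,1,+,\le\rangle$, is known in great detail. Its quantifiers can be
eliminated in triply exponential time~\cite{Opp78}, and in doubly exponential
time if the number of quantifier blocks is fixed~\cite{RL78,Wei90}. Building on
Fischer and Rabin~\cite{FR74}, Berman~\cite{Ber80} proved that the theory is
complete for \AEXP{2}, that is, alternating doubly exponential time with
polynomially many alternations. Haase~\cite{Haa14}, extending work of
Gr\"adel~\cite{Gra89}, matched its $\Sigma_k$ fragments with the levels of the
weak exponential hierarchy.

This paper proves the corresponding results for \emph{one-parametric Presburger
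arithmetic} (\PPA). Here the language also has the function $x\mapsto t\cdot x$,
where the parameter~$t$ is never quantified. A formula $\phi(\vec z)$ thus
defines a set $[\![\phi]\!]_t$ of integer vectors for each $t\in\Z$.

\begin{example}
Write $c[i]$ for the remainder of $c$ modulo $1+(i+1)t$. If $t$ is a positive
multiple of~$N!$, the moduli for $i=0,\dots,N$ are pairwise coprime. One integer
$c$ can then hold any array of $N+1$ numbers from $[0,t]$. To read $c[i]$, a
formula only has to multiply by~$t$ and by the index~$i$. Yet the condition
\[
  c[N]=y\ \land\ \forall i\in[0,N):\ c[i]=2\cdot c[i+1]
\]
forces $c[0]=2^N y$. The parameter has turned multiplication by numbers up to
$N$ into multiplication by a number with about $N$ bits.
\end{example}

We study the three decision problems of~\cite{MS25}. Given $\phi$, they ask
whether $[\![\phi]\!]_t$ is non-empty
\begin{itemize}
\item for some $t\in\Z$ (\emph{satisfiability});
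\item for every $t\in\Z$ (\emph{universality});
\item for only finitely many $t\in\Z$ (\emph{finiteness}).
\end{itemize}

Goodrick~\cite{Goo18} showed that the quantifiers of \PPA{} can be replaced by
quantifiers bounded by polynomials in~$t$; see also~\cite{Wei97}. Bogart,
Goodrick and Woods~\cite{BGW17} combined this with the base~$t$ expansions of
Chen, Li and Sam~\cite{CLS12} to describe the counting functions of definable
families. Prompted by Glivick\'y's work on multiplication by one non-standard
scalar~\cite{Gli13}, Goodrick conjectured that adding the functions
$x\mapsto\floor{x/|f(t)|}$, for $f\in\Z[t]$, yields quantifier elimination.

Mansutti and Starchak~\cite{MS25} proved this conjecture, and they settled the
complexity of the existential fragment. Their procedure removes one block at a
time, with an exponential cost for each block, so they give no elementary bound
for it. They suggest, without proof, that satisfiability is elementary and
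possibly in \cl{3EXP}, and they announce further work on this question. We know
of no later bound. The recent paper~\cite{KMS26} treats parametric B\"uchi
arithmetic, a different theory in which $x\mapsto t\cdot x$ is not definable.

Let $\exp_0(n)=n$ and $\exp_{j+1}(n)=2^{\exp_j(n)}$. A formula is
\emph{extended} if it may use the division functions above, remainders and
divisibility. Our first result makes the main theorem of~\cite{MS25}
elementary.

\begin{theorem}\label{thm:qe}
Given a \PPA{} formula of size $n$ with $k\ge1$ quantifier blocks, an
equivalent quantifier-free extended formula can be computed in work space
$\exp_2(n^{O(k)})$, and hence in time $\exp_3(n^{O(k)})$. The output is a Boolean
combination of inequalities and of congruences with integer moduli. Its
divisions are not nested, and they use one divisor for each sign of~$t$.
\end{theorem}

The running time is triply exponential for fixed $k$, and it is at most
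$\exp_4(O(n\log n))$ in general. Both bounds are one exponential above those for
\PA. The next two theorems show that the decision problems move up in the same
way.

\begin{theorem}\label{thm:full}
Satisfiability, universality and finiteness for \PPA{} are
\AEXP{3}-complete.
\end{theorem}

\begin{theorem}\label{thm:fixed}
For $\Sigma_k$ formulae of \PPA, with $k$ fixed, the three problems are complete
for the following classes. The first row is from~\cite{MS25}.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
 & Satisfiability & Universality & Finiteness\\ \hline
$k=1$ & \cl{NP} & \cl{coNEXP} & \cl{coNP}\\
$k=2$ & \cl{NEXP} & \cl{co2NEXP} & \cl{coNEXP}\\
$k\ge3$ & $\Sigma_{k-2}^{\cl{2EXP}}$ & $\Pi_{k-1}^{\cl{2EXP}}$
        & $\Pi_{k-2}^{\cl{2EXP}}$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

In particular, satisfiability is not in \cl{3EXP} unless
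$\cl{3EXP}=\cl{3NEXP}$. Since quantifier-free satisfiability is in \cl{NP},
neither tower in Theorem~\ref{thm:qe} can be lowered without a collapse. Triply
exponential elimination for all formulae would give $\AEXP{3}=\cl{3NEXP}$, and
doubly exponential elimination for three blocks would give
$\Sigma_2^{\cl{2EXP}}=\cl{2NEXP}$.

For the \emph{size} of the output, our unconditional lower bound is only triply
exponential. We obtain the fourth exponential under a standard hardness
assumption, and we show that an unconditional proof would separate \cl{PSPACE}
from non-uniform $\cl{NC}^1$.

\begin{theorem}\label{thm:size}
Let $q(n)$ be the least number such that every \PPA{} formula of size at most
$n$ has a quantifier-free extended equivalent of size at most $q(n)$.
\begin{enumerate}
\item[(a)] We have $q(n)\ge\exp_3(n^{\Omega(1)})$.
\item[(b)] Suppose that, for some $\varepsilon>0$, a language in \cl{NP} needs
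circuits of size $2^{\ell^{\varepsilon}}$ at all large input lengths $\ell$. Then
$q(n)\ge\exp_4(n^{\Omega(1)})$.
\item[(c)] If every language in \cl{PSPACE} has Boolean formulae of polynomial
size, then $q(n)\le\exp_3(O(n\log n))$.
\end{enumerate}
\end{theorem}

\paragraph{Future work.}
We do not analyse the cost of computing the counting functions
of~\cite{BGW17}. We also leave open the exact complexity when the number of
variables is fixed, since our reductions use blocks of unbounded length.

\section{Preliminaries}\label{sec:prelim}

For a vector $\vec x$, we write $|\vec x|$ for its maximum norm. For
$f=\sum_i a_it^i\in\Z[t]$, let $\|f\|=\sum_i|a_i|2^i$. This norm is subadditive
and submultiplicative. If $\|f\|\le2^h$, then $\deg f\le h$, and so
\[
  |f(t)|\le\|f\|\cdot(t/2)^h\le t^h\qquad\text{for all }t\ge2 .
\]
If moreover $f\ne0$, then $f$ has no integer root $t>2^h$, because such a root
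would divide the lowest non-zero coefficient.

\paragraph{Formulae.}
A \PPA{} formula has the form
\begin{equation}\label{eq:prenex}
  \phi(\vec z)=Q_1\vec x_1\dots Q_k\vec x_k:\psi ,
\end{equation}
where the blocks are non-empty and alternate between $\exists$ and $\forall$.
The matrix $\psi$ is a Boolean combination of inequalities $\ell+f\le0$, with
$\ell$ a linear form over $\Z[t]$ and $f\in\Z[t]$. A \PA{} formula is one in which
$t$ does not occur, and a sentence may contain~$t$. The classes $\Sigma_k$ and
$\Pi_k$ are the usual ones. We tacitly bring conjunctions and disjunctions of
formulae from one class back into that class.

A polynomial is written as the list of all its coefficients in binary. In a
formula of size $n\ge2$, every polynomial therefore has norm at most $2^n$. We
assume that there is at least one atom, and that atoms and variables together
number at most~$n$.

Suppose that a quantifier-free formula $\delta$ has exactly one solution
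$\vec y$ for each relevant value of its other variables. Then
$\exists\vec y(\delta\land\psi)$ and $\forall\vec y(\delta\to\psi)$ are
equivalent, so $\vec y$ can join the innermost block, whatever its type. We call
such $\vec y$ \emph{defined variables}.

\paragraph{Extended formulae.}
These may also contain the terms $\floor{\tau/|f|}$, with value $0$ when
$f(t)=0$, and $(\tau\bmod f)=\tau-|f|\floor{\tau/|f|}$. They may contain atoms
$f\mid\tau$, meaning $(\tau\bmod f)=0$. Each quotient $q$ and remainder $r$ is
defined by
\begin{equation}\label{eq:flatten}
 (f=0\land q=0\land r=\tau)\ \lor\
 \bigvee\nolimits_{\pm}(\tau=\pm f\cdot q+r\ \land\ 0\le r<\pm f).
\end{equation}
The new symbols can thus be removed in polynomial time by enlarging the
innermost block. In particular, Theorems~\ref{thm:qe}--\ref{thm:fixed} also hold
for extended inputs. A quantifier-free extended formula can be evaluated in time
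polynomial in its size and in the bit size of its arguments.

\paragraph{Complexity classes.}
A \emph{phase} of an alternating computation is a maximal run of existential, or
of universal, steps. The class \AEXP{j} allows time $\exp_j(n^{O(1)})$ and
$n^{O(1)}$ phases. The class $\Sigma_k^{\cl{2EXP}}$ allows time
$\exp_2(n^{O(1)})$ and $k$ phases, the first existential. The class
$\Pi_k^{\cl{2EXP}}$ consists of the complements of these languages. Thus
$\Sigma_1^{\cl{2EXP}}=\cl{2NEXP}$. Reductions are many-one and run in polynomial
time.

Our upper bounds use two results from the literature.

\begin{theorem}[Mansutti and Starchak~\cite{MS25}]\label{thm:ms}
\leavevmode
\begin{enumerate}
\item[(a)] From an existential \PPA{} formula of size $n$, one can compute in
time $2^{n^{O(1)}}$ a quantifier-free extended formula that is equivalent to it
for all $t\ge2$.
\item[(b)] The first row of Theorem~\ref{thm:fixed} holds. Moreover, a
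satisfiable existential sentence is true for some $t$ of polynomial bit size.
\end{enumerate}
\end{theorem}

\begin{theorem}[Cook, Gerards, Schrijver and Tardos~\cite{CGST86}]
\label{thm:prox}
Let $A$ be an integer matrix with $m$ columns whose subdeterminants are at most
$\Delta$ in absolute value, and let $\vec b$ be rational. If $A\vec y\le\vec b$ has
an integer solution, then every real solution is within maximum-norm distance
$m\Delta$ of an integer solution.
\end{theorem}

This is their proximity theorem for the zero objective function.

\section{Outline of the elementary procedure}\label{sec:outline}

We avoid a tower of exponentials by expanding in base $t$ only once. We first
bound all the blocks, then translate the whole formula into \PA, and finally
eliminate quantifiers there. This order of steps comes from~\cite{BGW17}, where
it preserves the number of solutions. We must also preserve equivalence and
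control the sizes. For both purposes we use equivalence relations in the style
of Ferrante and Rackoff~\cite{FR79}.

\begin{definition}
Let $L$ be a finite list of integer linear forms, and let $T\ge0$ and $M\ge1$ be
integers. Integer vectors $\vec z,\vec z'$ are in the same \emph{$(L,T,M)$-class}
if $\vec z\equiv\vec z'\pmod M$ and, for every $\ell\in L$, the values
$\ell(\vec z)$ and $\ell(\vec z')$ are equal, or both greater than $T$, or both
less than $-T$. A union of such classes is \emph{$(L,T,M)$-invariant}. The list
$L$ is \emph{full} if each variable occurs in it as a form.
\end{definition}

Once $t$ is fixed, forms over $\Z[t]$ are read as integer forms. The next two
lemmas are proved in Sections~\ref{sec:bound} and~\ref{sec:digits}.

\begin{lemma}\label{lem:bound}
Let $\phi(\vec z)$ be as in~\eqref{eq:prenex}, of size at most $n$. In time
$\exp_1(n^{O(k)})$ one can compute a full list $L$ of forms in $\vec z$ over
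$\Z[t]$, an integer $e=e(n,k)\ge2$ in unary, and a non-zero $P\in\Z[t]$ with
$\|P\|\le2^e$, such that the following hold for every $t\ge2$.
\begin{enumerate}
\item[(a)] If $P(t)\neq0$, then $[\![\phi]\!]_t$ is $(L,t^e,|P(t)|)$-invariant.
\item[(b)] Let $a\ge e$, $k'\le k$ and $|\vec z|<t^a$. The truth value of
$\phi(\vec z)$ does not change if each block $\vec x_j$ with $j\le k'$ is
restricted to $|\vec x_j|<t^{(j+1)a}$.
\item[(c)] If $1\le M\le t^{4e}$, then every $(L,t^e,M)$-class has an element
with $|\vec z|<t^{5e}$.
\end{enumerate}
If $t$ does not occur in $\phi$, then it does not occur in $L$ or $P$.
\end{lemma}

A formula is \emph{bounded} if each quantified variable $x$ is restricted to a
range $|x|<t^a$, with $a\ge1$ written in unary.

\begin{lemma}\label{lem:digits}
Let $\chi(\vec u)$ be a bounded formula with at least one block. One can compute
in polynomial time a \PA{} formula $\chi^*(v,\vec u)$ with the same number and
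types of blocks, such that for all $t\ge2$ and all $\vec u$ with entries in
$[0,t)$,
\[
  \vec u\in[\![\chi]\!]_t\iff\chi^*(t,\vec u).
\]
\end{lemma}

\paragraph{The case without a parameter.}
Setting $t=2$ in Lemma~\ref{lem:bound} gives the facts about \PA{} that we need.
They are essentially known~\cite{RL78,Wei90,Haa14}. We derive them in the form
used below.

\begin{corollary}\label{cor:pa}
Let $\theta$ be a \PA{} formula of size $s$ with $k\ge1$ blocks.
\begin{enumerate}
\item[(a)] An alternating machine can evaluate $\theta$ at a point with $b$-bit
entries in time $b^{O(1)}\exp_1(s^{O(k)})$, with one phase for each block. If
$k\ge2$, the last block needs no phase.
\item[(b)] An equivalent Boolean combination of inequalities and congruences can
be computed in work space $\exp_1(s^{O(k)})$.
\item[(c)] If $\theta$ has one free variable $v$, one can compute
$e\le\exp_1(s^{O(k)})$ such that $\theta$ is periodic, with a period at most
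$2^e$, on each of the rays $v>2^e$ and $v<-2^e$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $L,e,P$ from Lemma~\ref{lem:bound}, and put $t=2$.

(a) Guess each block within the bounds of Lemma~\ref{lem:bound}(b), for
$a=\max(e,b)$, and evaluate the matrix. If $k\ge2$, guess only $k-1$ blocks and
remove the last one by Theorem~\ref{thm:ms}(a), reading $\forall$ as
$\lnot\exists\lnot$.

(b) Run through all points of norm less than $2^{5e}$. Evaluate $\theta$ at each
by trying all values within the bounds of Lemma~\ref{lem:bound}(b). Whenever
$\theta$ is true, print the conjunction that describes the $(L,2^e,|P|)$-class of
the point. By Lemma~\ref{lem:bound}(a) and~(c), the disjunction of these
conjunctions is equivalent to~$\theta$.

(c) Two points of the same ray that are congruent modulo $|P|$ lie in the same
class.
\end{proof}

\paragraph{Describing the free variables by digits.}
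Take $L,e,P$ for the input $\phi(\vec z)$, and suppose for now that $t>2^e$. Then
$P(t)\ne0$. Put $F=t^{e+2}P^2$ and $J=4e$, so that
\begin{equation}\label{eq:F}
  2t^e<F(t)\le t^J .
\end{equation}
For each entry $z_i$ of $\vec z$ and each $j\in[1,J]$, consider the extended term
\[
  d_{ij}(\vec z)=\floor{\frac{t^jz_i}{F}}-t\cdot\floor{\frac{t^{j-1}z_i}{F}} .
\]
It is the $j$th base~$t$ digit of the fractional part of $z_i/F$, so it lies in
$[0,t)$. Using these digits avoids nested divisions. (Normal forms without
nesting go back to~\cite{Gli13} in the non-standard setting.) With
$r_i=z_i\bmod F$, telescoping gives
\begin{equation}\label{eq:telescope}
  \sum_{j=1}^J t^{J-j}d_{ij}(\vec z)
  =\floor{\frac{t^Jz_i}{F}}-t^J\floor{\frac{z_i}{F}}=\floor{\frac{t^Jr_i}{F}} .
\end{equation}

A \emph{pattern} $\sigma$ selects, for each $\ell\in L$, one of the conditions
$\ell<-t^e$, $|\ell|\le t^e$ and $\ell>t^e$. Let $\cell_\sigma(\vec z)$ be the
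conjunction of the selected conditions. Let $\phi^{\mathrm b}$ be $\phi$ with all
blocks restricted as in Lemma~\ref{lem:bound}(b), for $a=5e$. Take fresh variables
$\vec u=(u_{ij})$, abbreviate $w_i=\sum_jt^{J-j}u_{ij}$, and define
\begin{multline*}
 \chi_\sigma(\vec u)\ =\ \exists\,|\vec z'|,|\vec q|<t^{5e}:\quad
 \cell_\sigma(\vec z')\land\phi^{\mathrm b}(\vec z')\\
 {}\land\bigwedge\nolimits_i Fw_i\le t^J(z_i'-Fq_i)<F(w_i+1).
\end{multline*}
This bounded formula has size $\exp_1(n^{O(k)})$ and at most $k+1$ blocks.

\begin{lemma}\label{lem:free}
For $t>2^e$ and every $\vec z$,
\[
  \phi(\vec z)\iff
  \bigvee\nolimits_\sigma\cell_\sigma(\vec z)\land\chi_\sigma(\vec d(\vec z)).
\]
\end{lemma}

\begin{proof}
Exactly one pattern $\sigma$ satisfies $\cell_\sigma(\vec z)$. Set
$\vec u=\vec d(\vec z)$. By~\eqref{eq:F}, the map $r\mapsto\floor{t^Jr/F}$ is
injective on $\Z$. By~\eqref{eq:telescope}, the last conjunct of $\chi_\sigma$
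therefore says that $z_i'-Fq_i=r_i$ for all $i$. The bound on $\vec q$ is
harmless, since $|\floor{z_i'/F}|\le|z_i'|$.

As $F>2t^e$, the vectors of $\cell_\sigma$ that are congruent to $\vec z$ modulo
$F$ form exactly the $(L,t^e,F)$-class of $\vec z$. So $\chi_\sigma(\vec u)$ says
that this class has an element $\vec z'$ with $|\vec z'|<t^{5e}$ that
satisfies~$\phi$. By Lemma~\ref{lem:bound}(c), the class has an element of such a
norm. By Lemma~\ref{lem:bound}(a), $\phi$ is constant on the class, because $P(t)$
divides $F(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qe}]
Let $n$ bound the sizes of $\phi$ and $\phi[-t/t]$. The procedure prints the
disjunction of the following formulae.
\begin{enumerate}
\item For each integer $a$ with $|a|\le2^e$, it prints $t=a\land\xi_a(\vec z)$.
Here $\xi_a$ is obtained from $\phi[a/t]$ by Corollary~\ref{cor:pa}(b).
\item For each pattern $\sigma$, it prints
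$t>2^e\land\cell_\sigma(\vec z)\land\xi_\sigma(t,\vec d(\vec z))$. Here
$\xi_\sigma$ is obtained from $\chi_\sigma^*$ by Corollary~\ref{cor:pa}(b).
\item It repeats Step~2 for $\phi[-t/t]$, and replaces $t$ by $-t$ in the output.
\end{enumerate}
Correctness follows from Lemmas~\ref{lem:digits} and~\ref{lem:free}, and the
output has the stated shape. Each $a$ and each $\sigma$ takes
$\exp_1(n^{O(k)})$ bits to store. Each formula passed to
Corollary~\ref{cor:pa}(b) has size $s=\exp_1(n^{O(k)})$ and at most $k+1$ blocks.
The work space is therefore $\exp_1(s^{O(k)})=\exp_2(n^{O(k)})$.
\end{proof}

\section{Bounding all quantifier blocks}\label{sec:bound}

We first treat one block over the integers. Looking for a witness near a vertex
is the idea behind the procedure of Haase et al.~\cite{HKMMZ24}. Determinants
play a similar role in~\cite{Wei97,CMS24,MS25}.

Let $L$ be a full list of forms in $(\vec x,\vec z)$, where
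$\vec x=(x_1,\dots,x_m)$. Write $\ell=\vec a_\ell\cdot\vec x+b_\ell(\vec z)$. Let
$\Det_{\vec x}(L)$ and $\Elim_{\vec x}(L)$ be the lists of all determinants
\[
 \det\begin{pmatrix}\vec a_{\ell_1}\\ \vdots\\ \vec a_{\ell_m}\end{pmatrix}
 \qquad\text{and}\qquad
 \det\begin{pmatrix}\vec a_{\ell_1}&b_{\ell_1}(\vec z)\\ \vdots&\vdots\\
 \vec a_{\ell_{m+1}}&b_{\ell_{m+1}}(\vec z)\end{pmatrix},
\]
respectively, with all $\ell_i\in L$. The second list consists of forms in
$\vec z$. It is full, because the rows $x_1,\dots,x_m,z_i$ produce $z_i$. Both
constructions make sense over $\Z[t]$, and they commute with substituting an
integer for~$t$.

\begin{lemma}\label{lem:proj}
Let $L$ be a full list of integer forms, and let $S$ be $(L,T,M)$-invariant. Let
$\Delta$ be the largest absolute value in $\Det_{\vec x}(L)$, and let
$T'\ge2(m\Delta)^3(T+M)$. Let $M'\ge1$ be divisible by $M\delta$ for every
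non-zero $\delta\in\Det_{\vec x}(L)$. Put
$S'=\{\vec z:\exists\vec x\ (\vec x,\vec z)\in S\}$.
\begin{enumerate}
\item[(a)] The set $S'$ is $(\Elim_{\vec x}(L),T',M')$-invariant.
\item[(b)] Every $\vec z\in S'$ has a witness with
$|\vec x|\le T'+\max\{|\ell'(\vec z)|:\ell'\in\Elim_{\vec x}(L)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The unit vectors are among the $\vec a_\ell$. Hence $\Delta\ge1$, and $\Delta$
bounds the minors of every order of the matrix with rows $\vec a_\ell$.

Let $(\vec x^0,\vec z)\in S$. Define a polyhedron $H\subseteq\mathbb R^m$ by one
constraint for each $\ell\in L$. If $|\ell(\vec x^0,\vec z)|\le T$, the constraint
is $\ell(\vec x,\vec z)=\ell(\vec x^0,\vec z)$. Otherwise it is
$\ell(\vec x,\vec z)\ge T+1$ or $\ell(\vec x,\vec z)\le-T-1$, whichever
$\vec x^0$ satisfies.

The polyhedron is non-empty and its constraint matrix has rank $m$, so it has a
vertex~$\vec v$. Choose $m$ linearly independent constraints that are tight at
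$\vec v$, with forms $\ell_1,\dots,\ell_m$. Let $\delta\ne0$ be the determinant of
their rows $\vec a_{\ell_i}$. We have $|\ell_i(\vec v,\vec z)|\le T+1$ for
each~$i$.

The polyhedron $\{\vec y:\vec x^0+M\vec y\in H\}$ contains $\vec 0$.
Theorem~\ref{thm:prox} thus gives $\vec x\in H\cap(\vec x^0+M\Z^m)$ with
$|\vec x-\vec v|\le m\Delta M$. By invariance $(\vec x,\vec z)\in S$. Moreover,
\begin{equation}\label{eq:tight}
  |\ell_i(\vec x,\vec z)|\le C:=T+1+m^2\Delta^2M\qquad(1\le i\le m).
\end{equation}
Note that $T'\ge m\Delta C+\Delta T$.

For $\ell\in L$, let $\ell'\in\Elim_{\vec x}(L)$ be given by the rows
$\ell_1,\dots,\ell_m,\ell$. In this determinant, add $x_j$ times column $j$ to the
last column, for each $j\le m$. Expanding along the last column yields an
identity of linear forms
\begin{equation}\label{eq:cramer}
  \ell'=\delta\cdot\ell+\sum\nolimits_{i=1}^m\delta_i\cdot\ell_i,
  \qquad\text{with }|\delta_i|\le\Delta .
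\end{equation}
For $\ell=x_j$ we get $|x_j|\le|\ell'(\vec z)|+m\Delta C$, which proves~(b).

For (a), let $\vec z'$ be in the $(\Elim_{\vec x}(L),T',M')$-class of $\vec z$.
Define $\vec x'$ by the equations $\ell_i(\vec x',\vec z')=\ell_i(\vec x,\vec z)$,
for $1\le i\le m$. Since $M\delta$ divides $\vec z'-\vec z$, Cramer's rule gives
$\vec x'-\vec x\in M\Z^m$.

Let $\ell\in L$. If $\ell'(\vec z')=\ell'(\vec z)$, then
$\ell(\vec x',\vec z')=\ell(\vec x,\vec z)$ by~\eqref{eq:cramer}. Otherwise the
two values of $\ell'$ are both above $T'$ or both below $-T'$.
By~\eqref{eq:tight} and~\eqref{eq:cramer}, the two values of $\delta\ell$ are then
both above $\Delta T$ or both below $-\Delta T$. So the two values of $\ell$ have
the same sign and exceed $T$ in absolute value. Thus $(\vec x',\vec z')$ is in the
$(L,T,M)$-class of $(\vec x,\vec z)$, and $\vec z'\in S'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bound}]
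Put $\phi_k=\psi$ and $\phi_{j-1}=Q_j\vec x_j:\phi_j$. Let $L_k$ list all
variables and the linear parts of all atoms, and put
$L_{j-1}=\Elim_{\vec x_j}(L_j)$. All determinants involved have order at most
$n$, so $L_j$ has at most $n^{n^{k-j}}$ entries.

If $s\ge n$, a determinant of order at most $n$ with entries of norm at most
$2^s$ has norm at most $n!\,2^{ns}\le2^{n^2s}$. So the coefficients of $L_j$ have
norm at most $2^{n^{2(k-j)+1}}$. All their minors have norm at most $2^h$, where
$h=n^{2k+3}$.

Let $D_j=\Det_{\vec x_j}(L_j)$. Together, $D_1,\dots,D_k$ have at most
$kn^{n^k}$ entries. Let $P$ be the product of the non-zero polynomials among
these entries. Define
\[
  L=L_0,\qquad g=hkn^{n^k},\qquad e=g+8hk .
\]
Then $\|P\|\le2^g$, and $L,e,P$ are computable in time $\exp_1(n^{O(k)})$.

Fix $t\ge2$. Let $M_j$ be the product of the non-zero \emph{numbers}
$|\delta(t)|$, over all entries $\delta$ of $D_{j+1},\dots,D_k$. Let
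$T_j=t^{g+8h(k-j)}$. Then $M_j\le t^g\le T_j\le t^e$. In each use of
Lemma~\ref{lem:proj} below, $m\le n$ and $\Delta\le t^h$, and therefore
\begin{equation}\label{eq:slack}
  4(m\Delta)^3<t^{8h}.
\end{equation}

(a) The constants of $\psi$ are at most $t^n\le T_k$ in absolute value. So
$[\![\phi_k]\!]_t$ is $(L_k,T_k,M_k)$-invariant. Invariant sets are closed under
complement. By Lemma~\ref{lem:proj}(a), \eqref{eq:slack} and downward induction,
$[\![\phi_j]\!]_t$ is $(L_j,T_j,M_j)$-invariant for every $j$. This holds even if
$P(t)=0$. If $P(t)\ne0$, then $M_0=|P(t)|$, and $T_0=t^e$.

(b) Suppose that $\vec z,\vec x_1,\dots,\vec x_{j-1}$ have norm less than
$t^{ja}$. Apply Lemma~\ref{lem:proj}(b) to $[\![\phi_j]\!]_t$ if $Q_j=\exists$, and
to its complement otherwise. If there is a witness, respectively a
counterexample, then there is one of norm at most
\[
  t^e+nt^{h+ja}\le t^{2h+ja}<t^{(j+1)a}.
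\]
Hence the blocks can be restricted one by one, starting from the outermost.

(c) This is trivial if $\vec z$ is empty. Otherwise apply
Lemma~\ref{lem:proj}(b) to the class itself, projecting away all variables.
By~\eqref{eq:slack}, the class has an element of norm less than
$t^{8h}t^{4e}\le t^{5e}$.
\end{proof}

\section{From bounded formulae to Presburger arithmetic}\label{sec:digits}

The translation uses the base~$t$ expansions of~\cite{CLS12,BGW17,MS25}. We store
the carries in defined variables, so the formula grows only polynomially and
gains no block.

\begin{proof}[Proof of Lemma~\ref{lem:digits}]
The integers with $|x|<t^a$ are exactly the sums $\sum_{i<a}y_it^i$ with all
$|y_i|<t$. Replace each quantified variable $x$ by such a sum, and its quantifier
by quantifiers of the same type over the digits $y_i$. It does not matter that
the representation is not unique.

Each atom now has the form $\tau\ge0$ with $\tau=\sum_{i=0}^d\lambda_it^i$. Here
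the $\lambda_i$ are affine forms with integer coefficients in the digits and in
$\vec u$. Let $A$ be the least power of two that bounds, for every $i$, the sum of
the absolute values of the coefficients and the constant of $\lambda_i$. Then
$|\lambda_i|\le A(t-1)$ on the relevant range. Define carries by $c_0=0$ and
\begin{equation}\label{eq:carry}
  t\,c_{i+1}\le\lambda_i+c_i<t\,c_{i+1}+t\qquad(0\le i\le d).
\end{equation}
By induction, $|c_i|\le A$ and
$c_{i+1}=\floor{(\lambda_0+\dots+\lambda_it^i)/t^{i+1}}$. Hence $\tau\ge0$ is
equivalent to $c_{d+1}\ge0$.

It remains to remove the products $t\,c_{i+1}$. For each carry $c$ and each
$s\in[0,1+\log_2A]$, take variables $b_s,b_s'$ subject to
\begin{equation}\label{eq:bits}
  (b_s=0\land b_s'=0)\lor(b_s=1\land b_s'=t).
\end{equation}
Replace $c$ by $-A+\sum_s2^sb_s$, and replace $t\,c$ by $-At+\sum_s2^sb_s'$.
Conditions~\eqref{eq:carry} and~\eqref{eq:bits} determine all $b_s,b_s'$
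uniquely, so these variables can join the innermost block.

Now $t$ multiplies no variable, and we rename it to an ordinary variable $v$. The
range conditions $|y_i|<v$ are quantifier-free and can be moved into the matrix.
Every step takes polynomial time.
\end{proof}

\section{Upper bounds for satisfiability, universality and finiteness}
\label{sec:upper}

We quantify the free variables existentially, which preserves the class
$\Sigma_k$. So the input is a sentence~$\phi$. Let $X$ be the set of $t\in\Z$ for
which it is true.

\begin{lemma}\label{lem:sentence}
Let $\phi$ have size $n$ and $k\ge2$ blocks. In time $\exp_1(n^{O(k)})$ one can
compute a \PA{} formula $\phi^\circ(v)$ that defines $X$ and has $k-1$ blocks, of
types $Q_1,\dots,Q_{k-1}$.
\end{lemma}

\begin{proof}
First let $t\ge2$. Restrict the first $k-1$ blocks by Lemma~\ref{lem:bound}(b),
with $a=e$. Remove the last block by Theorem~\ref{thm:ms}(a). This leaves an
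extended matrix of size $s=2^{n^{O(1)}}$.

Name its quotients and remainders by~\eqref{eq:flatten}, and add these defined
variables to block $k-1$. The old variables are less than $t^{ke}$ in absolute
value. By induction on terms, the new ones are less than $t^{ke+s^{O(1)}}$ in
absolute value. So we obtain a bounded sentence with $k-1$ blocks.
Lemma~\ref{lem:digits} turns it into a \PA{} formula $\phi^+(v)$ that defines $X$
on the range $v\ge2$.

Now let $\phi^\circ(v)$ be
\[
 \big(v\ge2\land\phi^+(v)\big)\lor\big(v\le-2\land\phi[-t/t]^+(-v)\big)
 \lor\bigvee_{|a|\le1}\big(v=a\land\phi[a/t]^+(2)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:full}
and~\ref{thm:fixed}]
By adding dummy blocks, assume that $\phi$ has exactly $k\ge2$ blocks and that
$Q_1=\exists$.

If $k=2$, then $\phi^\circ(t)$ is an existential \PPA{} sentence of exponential
size. Theorem~\ref{thm:ms}(b) gives the bounds \cl{NEXP}, \cl{co2NEXP} and
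\cl{coNEXP}.

Let $k\ge3$. Corollary~\ref{cor:pa}(c), applied to $\phi^\circ$, gives
$e\le\exp_2(n^{O(k)})$ such that
\begin{itemize}
\item $X\ne\emptyset$ if and only if $\phi^\circ(v)$ holds for some
$|v|\le2^{e+1}$;
\item $X=\Z$ if and only if $\phi^\circ(v)$ holds for all $|v|\le2^{e+1}$;
\item $X$ is infinite if and only if $\phi^\circ(v)$ holds for some
$2^e<|v|\le2^{e+1}$.
\end{itemize}
By Corollary~\ref{cor:pa}(a), such a $v$ can be tested in time
$\exp_2(n^{O(k)})$ with $k-2$ phases, the first existential. An existential guess
of $v$ merges with that phase, and a universal guess adds one phase. This gives
the last row of Theorem~\ref{thm:fixed}. For arbitrary formulae, the time is
$\exp_3(O(n\log n))$ and there are $O(n)$ phases.
\end{proof}

\section{Lower bounds via G\"odel's $\beta$-function}\label{sec:lower}

One reduction serves both theorems. It depends on $j\in\{1,2\}$. We use $j=1$ for
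a fixed number of blocks and $j=2$ for the full theory.

\paragraph{Multiplication by small numbers.}
The following lemma is standard~\cite{FR74,Gra89,Haa14}.

\begin{lemma}\label{lem:mul}
In time polynomial in $m$, one can construct a \PA{} formula $\Mul_m(a,y,z)$
expressing $0\le a<\exp_j(m)\land z=ay$. For $j=1$ it is existential.
\end{lemma}

\begin{proof}
For $j=1$, require $a=\sum_{s<m}2^sa_s$ and $z=\sum_{s<m}2^sz_s$, where each pair
$(a_s,z_s)$ is $(0,0)$ or $(1,y)$.

For $j=2$, the case $m=0$ says that $(a,z)$ is $(0,0)$ or $(1,y)$. Let
$B=\exp_2(m)$. The integers in $[0,B^2)$ are exactly those of the form
$a=a_1a_2+a_3+a_4$ with all $a_i\in[0,B)$; take $a_1=a_2=\floor{\sqrt a}$. Then
$ay=a_1(a_2y)+a_3y+a_4y$. So $\Mul_{m+1}$ can be written with a conjunction of
five instances of $\Mul_m$. They merge into one, because
$\bigwedge_i\Mul_m(\vec w_i)$ is equivalent to
$\forall\vec w\,(\bigvee_i\vec w=\vec w_i\to\Mul_m(\vec w))$.
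\end{proof}

The number $\exp_j(m)$ is available too. For $j=1$ we write it in binary. For
$j=2$ it is the unique $a$ with $\Mul_m(a-1,0,0)\land\lnot\Mul_m(a,0,0)$.

\paragraph{Arrays.}
Let $I=\exp_j(m')$. Call $t$ \emph{good} if it is a positive multiple of
$\lcm(1,\dots,I-1)$. This is expressed by
\[
 \Good\ =\ t\ge1\land\forall a,q,y,r:\
 \lnot\big(\Mul_{m'}(a,q,y)\land t=y+r\land0<r<a\big).
\]
Let $c[i]=c\bmod(1+(i+1)t)$. This is the value $\beta(c,t,i)$ of G\"odel's
function~\cite{God31}. For $t\ge1$, the relation $0\le i<I\land y=c[i]$ is
expressed by
\[
 \Get(c,i,y)\ =\ \exists q,q':\ \Mul_{m'}(i,q,q')\land c=q+t(q+q')+y
 \land0\le y\le ti+t .
\]

Let $t$ be good, and let $0\le i<i'<I$. A prime that divides both $1+(i+1)t$ and
$1+(i'+1)t$ does not divide $t$. It must then divide $i'-i$, which divides~$t$,
a contradiction. So the moduli are pairwise coprime. By the Chinese remainder
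theorem, every sequence of $I$ numbers from $[0,t]$ equals $c[0],\dots,c[I-1]$
for some~$c$.

A \emph{local condition} states that, for all $i$ in some interval, a
quantifier-free formula holds of $i$, of other variables, and of some array
entries whose indices lie in $[0,I)$. To express it, quantify universally over
$i$ and over the values of these entries, and put the corresponding instances of
$\Get$ in the premise of an implication. For $j=1$, both $\Good$ and all local
conditions are $\Pi_1$ formulae.

\paragraph{Division by large numbers.}
With arrays we can run a computation on numbers with $\exp_j(m)$ bits, and also
divide by these numbers. This is where the additional exponential comes from.

\begin{lemma}\label{lem:test}
Let $R$ be a polynomial-time decidable set of tuples $(u,p_1,p_2,p_3)$, where $u$
is a word and the numbers $p_s$ are written with the same number $N\ge|u|$ of
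bits. There is a power of two $\gamma$ with the following property. Let
$N=\exp_j(m)\ge8$ and $I=N^\gamma$. Given $m$ in unary, $u$ with $|u|\le N$, and
$\vec b\in\{0,1\}^3$, one can construct in polynomial time a formula
$\Test_{u,\vec b}(x_1,x_2,x_3)$. For good $t$ and $x_1,x_2,x_3\in[0,t]$, it is true
if and only if there are $p_1,p_2,p_3\in[1,2^N)$ with
\[
 (u,p_1,p_2,p_3)\in R\qquad\text{and}\qquad
 \big(p_s\mid x_s\iff b_s=1\big)\text{ for }s=1,2,3 .
\]
For $j=1$ it is a $\Sigma_2$ formula.
\end{lemma}

\begin{proof}
Fix a deterministic one-tape machine for $R$ that never moves left of its input
and that repeats its halting configuration. The input occupies $N$ cells with
four tracks. One track holds $u$, padded with blanks. The others hold
$p_1,p_2,p_3$, least significant bit first.

Choose $\gamma$ so that $S=N^{\gamma/2}$ exceeds both $N$ and the running time by
at least~$3$. Write a configuration as a row of $S$ symbols that starts and ends
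with $\#$, with the state attached to the scanned cell. Increasing $\gamma$ if
necessary, we identify the symbols with numbers below~$I$. Both $S$ and $I=S^2$
have the form $\exp_j(m')$ with $m'=O(m)$.

Concatenate the first $S$ configurations. Each symbol at a position $i+S+1$ is
then a fixed function $\rho$ of the symbols at $i$, $i+1$ and $i+2$, where
$\rho(\cdot,\#,\cdot)=\#$. The formula $\Test_{u,\vec b}$ states that there are
$C$, $i_0\in[0,I)$, and $U_s,V_s,q_s,r_s$ for $s=1,2,3$, that satisfy the
following local conditions.
\begin{enumerate}
\item The entries $C[0],\dots,C[S-1]$ form an initial configuration, with $u$ on
the first track and arbitrary bits on the other tracks of $C[1],\dots,C[N]$. Also
$C[S]=\#$.
\item We have $C[i+S+1]=\rho(C[i],C[i+1],C[i+2])$ for $0\le i<I-S-1$.
\item The symbol $C[i_0]$ carries the accepting state.
\item We have $U_s[N]=V_s[N]=0$. For $0\le i<N$, the pair
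\[
  \big(U_s[i]-2U_s[i+1],\ V_s[i]-2V_s[i+1]\big)
\]
equals $(1,q_s)$ if the $s$th bit stored in $C[i+1]$ is $1$, and $(0,0)$
otherwise.
\item We have $x_s=V_s[0]+r_s$ and $0\le r_s<U_s[0]$. Moreover, $r_s=0$ if and
only if $b_s=1$.
\end{enumerate}
Condition~1 needs one case for each letter of $u$ and a constant number of
further cases. So the formula has polynomial size, and it is $\Sigma_2$ for $j=1$.

Suppose that the conditions hold, and let $p_1,p_2,p_3$ be the numbers written in
the first row. By Conditions~1 and~2, the array $C$ is the computation on
$(u,p_1,p_2,p_3)$. By Condition~3, it accepts. Condition~4 is Horner's rule, and
it gives $U_s[0]=p_s$ and $V_s[0]=p_sq_s$. Condition~5 then gives $p_s\ge1$,
$r_s=x_s\bmod p_s$, and the required divisibilities.

Conversely, given suitable $p_s$, take the accepting computation and
$q_s=\floor{x_s/p_s}$. It suffices to check that all required array entries lie
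in $[0,t]$. The symbols are at most $I-1\le t$. Next,
$V_s[i]=\floor{p_s/2^i}q_s\le x_s\le t$. Finally,
$U_s[i]<2^N\le\lcm(1,\dots,N)\le t$. Here we use Nair's bound
$\lcm(1,\dots,N)\ge2^N$ for $N\ge7$~\cite{Nai82}.
\end{proof}

\paragraph{The reduction.}
Following Gr\"adel~\cite{Gra89} and Haase~\cite{Haa14}, we encode bits using the
primes between consecutive cubes. By Ingham's theorem~\cite{Ing37}, there is a
prime between $i^3$ and $(i+1)^3$ for every sufficiently large~$i$. In our
reduction the parameter has two roles: it supports the arrays, and it encodes
the first existential guess.

\begin{lemma}\label{lem:hard}
Let $A$ be accepted by an alternating machine in time $T=\exp_{j+1}(|w|^a)$ with
$\kappa$ phases, the first existential. Let $\kappa$ be constant if $j=1$, and
polynomial in $|w|$ if $j=2$. From $w$ one can compute in polynomial time a
sentence $\Phi_w$ that is true for infinitely many $t$ if $w\in A$, and for no $t$
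otherwise. For $j=1$ it is a $\Pi_{\kappa+1}$ sentence.
\end{lemma}

\begin{proof}
\emph{A Boolean formula.}
Let the bit string $W_h$ list the choices made in phase $h$. Given
$w,W_1,\dots,W_\kappa$, acceptance is decidable in deterministic polynomial time.
Apply the Cook--Levin construction to acceptance if $\kappa$ is odd, and to
rejection if $\kappa$ is even. Append its auxiliary variables to $W_\kappa$. The
negation of the resulting $3$-CNF is a $3$-DNF $G_w$ such that
\begin{equation}\label{eq:qbf}
 w\in A\iff\exists W_1\forall W_2\dots Q_\kappa W_\kappa:
 \begin{cases}\lnot G_w&\text{if $\kappa$ is odd,}\\
 G_w&\text{if $\kappa$ is even.}\end{cases}
\end{equation}
This formula has $T^{O(1)}$ variables. By the usual uniformity of the
construction~\cite[Chapter~20]{Pap94}, one can decide in time $(\log T)^{O(1)}$
whether a given conjunction $\bigwedge_{s=1}^3W_{h_s}[i_s]=b_s$ is a term
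of~$G_w$.

\emph{The set $R$.}
For a bit length $N$, put $K=2^{\floor{N/10}}$. For $0\le i<K$, let $\mathcal P_i$
be the set of primes between $(K+i)^3$ and $(K+i+1)^3$. These sets are disjoint
and lie in $(K^3,8K^3)$. Let $R$ consist of the tuples
\begin{itemize}
\item $(\mathtt{large},p,p,p)$, where $p>8K^3$ is prime;
\item $(\mathtt{clash},p,p',p')$, where $p,p'\in\mathcal P_i$ for some $i$;
\item $(\langle w,\vec h,\vec b\rangle,p_1,p_2,p_3)$, where $\log T\le N$,
$p_s\in\mathcal P_{i_s}$ for each $s$, and $\bigwedge_sW_{h_s}[i_s]=b_s$ is a term
of $G_w$.
\end{itemize}
Primality is decidable in polynomial time~\cite{AKS04}, and hence so is $R$. Take
$\gamma$ from Lemma~\ref{lem:test}.

Set $m=|w|^a+c$, $N=\exp_j(m)$ and $I=N^\gamma$. For a large enough constant $c$,
the number $N$ exceeds $100$, $\log T$ and the lengths of the words $u$ above.
Likewise, $K$ exceeds $I$, the threshold in Ingham's theorem, and the number of
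variables of $G_w$. Pad each $W_h$ with unused variables to length~$K$.

Let $\Lambda$ be the product of all primes in $(8K^3,2^N)$. We have
$(2K+8K^3)^3\le1000K^9\le2^N$. By Ingham's theorem, $\Lambda$ therefore has at
least $8K^3$ prime factors. So $\Lambda$ is at least the product of all primes in
$\bigcup_i\mathcal P_i$.

\emph{The sentence.}
Define
\begin{align*}
 \Code(x)&\ =\ 0\le x\le t\land\lnot\Test_{\mathtt{clash},100}(x,x,x),\\
 \Gamma(x_1,\dots,x_\kappa)&\ =\ \bigvee\nolimits_{\vec h,\vec b}
 \Test_{\langle w,\vec h,\vec b\rangle,\vec b}(x_{h_1},x_{h_2},x_{h_3}),
\end{align*}
where $\vec h\in[1,\kappa]^3$ and $\vec b\in\{0,1\}^3$. Let $\Psi_\kappa$ be
$\lnot\Gamma$ if $\kappa$ is odd, and $\Gamma$ if $\kappa$ is even. For
$h=\kappa,\dots,2$, put
\[
 \Psi_{h-1}=\begin{cases}
 \exists x_h:\Code(x_h)\land\Psi_h&\text{if $h$ is odd,}\\
 \forall x_h:\Code(x_h)\to\Psi_h&\text{if $h$ is even.}\end{cases}
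\]
Finally, let
\[
 \Phi_w\ =\ \Good\land\lnot\Test_{\mathtt{large},000}(t,t,t)
 \land\Code(t)\land\Psi_1(t).
\]
For $j=1$, the formula $\Code$ is $\Pi_2$ and $\Gamma$ is $\Sigma_2$. By downward
induction, $\Psi_h$ is $\Pi_{\kappa-h+2}$ for odd $h$ and $\Sigma_{\kappa-h+2}$
for even $h$. Hence $\Phi_w$ is $\Pi_{\kappa+1}$.

\emph{Correctness.}
The first two conjuncts say that $t$ is good and divisible by $\Lambda$. Assume
this. Then $\Code(x)$ says that $0\le x\le t$ and that, for each $i$, either all
or none of the primes in $\mathcal P_i$ divide $x$. Such an $x$ encodes a string
$W\in\{0,1\}^K$, where $W[i]=1$ if they all divide~$x$.

Every $W$ is encoded by $x_W=\prod_{W[i]=1}\prod_{p\in\mathcal P_i}p$, and
$x_W\le\Lambda\le t$. On codes of $W_1,\dots,W_\kappa$, the formula $\Gamma$ has
the truth value of $G_w$. So if $t$ encodes $W_1$, then $\Psi_1(t)$ says that
$W_1$ is a witness in~\eqref{eq:qbf}. In particular, $\Phi_w$ is never true if
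$w\notin A$.

Conversely, for $W\in\{0,1\}^K$ put
\begin{equation}\label{eq:tW}
  t_W=(I-1)!\cdot\Lambda\cdot x_W .
\end{equation}
No prime in $\bigcup_i\mathcal P_i$ divides $2\,(I-1)!\,\Lambda$. So every number
$2^rt_W$ satisfies the first three conjuncts and encodes $W$. If $w\in A$, take
for $W$ a witness in~\eqref{eq:qbf}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:full}
and~\ref{thm:fixed}]
The map $w\mapsto\Phi_w$ reduces $A$ to satisfiability, and it reduces the
complement of $A$ to finiteness. The map $w\mapsto\lnot\Phi_w$ reduces the
complement of $A$ to universality. With $j=2$ this proves
Theorem~\ref{thm:full}, because \AEXP{3} is closed under complement.

Let $j=1$. For $k\ge2$ and $\kappa=k-1$, the sentence $\lnot\Phi_w$ is $\Sigma_k$.
This gives the column for universality. For $k\ge3$ and $\kappa=k-2$, the sentence
$\Phi_w$ is $\Pi_{k-1}$, and hence $\Sigma_k$. This gives the rest of the last
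row.

The two remaining entries follow from the \cl{NEXP}-hardness of deciding
$\Sigma_2$ sentences of \PA~\cite{Gra89,Haa14}. Such a sentence is true for all
$t$ or for none.
\end{proof}

\section{The size of solutions and of quantifier-free formulae}

Section~\ref{sec:upper} shows that a satisfiable formula is satisfiable for some
$|t|\le\exp_3(n^{O(k)})$. The height of this tower is optimal without any
assumption, both for $\Pi_2$ sentences and in general.

\begin{lemma}\label{lem:large}
For all large $m$, there is a satisfiable sentence of size $m^{O(1)}$ that is true
only if $t\ge\frac12\exp_{j+2}(m)$. For $j=1$ it is a $\Pi_2$ sentence.
\end{lemma}

\begin{proof}
Let $u$ be the empty word, and let $R$ consist of all tuples $(u,p,p,p)$. The
sentence $\Good\land\lnot\Test_{u,000}(t,t,t)$ says that $t$ is good and divisible
by every $p\in[1,2^N)$. It is satisfiable, and Nair's bound gives
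$t\ge2^{2^N-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
(a) Take the sentence of Lemma~\ref{lem:large} for $j=2$, and a quantifier-free
extended equivalent of size $s$. By~\eqref{eq:flatten} and
Theorem~\ref{thm:ms}(b), it is true for some $t$ with $s^{O(1)}$ bits. Hence
$s\ge\exp_3(m)^{\Omega(1)}$.

(b) Let $B\in\cl{NP}$ be the hard language, and let $\ell=\exp_3(m_0)$. The
Cook--Levin construction gives a $3$-DNF $G(W_1,W_2)$ with $\ell^{O(1)}$
variables, uniform as before, such that $\exists W_2:\lnot G$ holds exactly when
the first $\ell$ bits of $W_1$ form a word of~$B$. Repeat the construction of
Lemma~\ref{lem:hard} for $G$, with $j=2$, $w=1^{m_0}$, $m=m_0+O(1)$ and
\[
  \Psi_1(x_1)=\exists x_2:\Code(x_2)\land\lnot\Gamma(x_1,x_2).
\]
The resulting sentence has size $m_0^{O(1)}$. It is true at the number $t_W$
of~\eqref{eq:tW} exactly when the first $\ell$ bits of $W$ form a word of $B$.

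The number $t_W$ has $2^{O(N)}$ bits, and a circuit of size $2^{O(N)}$ computes it
from $W$. Here $N=(\log\ell)^{O(1)}$. A quantifier-free equivalent of size $s$
therefore gives a circuit of size $(s2^N)^{O(1)}$ for $B$ at length $\ell$. Thus
$\log s\ge\Omega(\ell^\varepsilon)$, and so $s\ge\exp_4(m_0-1)$ for large~$m_0$.

(c) The procedure of Theorem~\ref{thm:qe} calls Corollary~\ref{cor:pa}(b) at most
$\exp_2(n^{O(k)})$ times. Each call is on a formula $\theta(\vec u)$ of size
$s=\exp_1(n^{O(k)})$ with at most $k+1$ blocks. It suffices to give each $\theta$ a
quantifier-free extended equivalent of size $\exp_1(s^{O(k)})$.

Take $L,e,P$ for $\theta$, and let $M=2^{e+2}|P|$. As in Lemma~\ref{lem:free}, the
$(L,2^e,M)$-class of $\vec u$ is determined by the truth values of the atoms
\[
 \ell(\vec u)>2^e,\qquad\ell(\vec u)<-2^e,\qquad
 2\mid\floor{(u_i\bmod M)/2^r},
\]
for $\ell\in L$, all $i$, and $0\le r\le\log_2M$. These atoms have total size
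$\exp_1(s^{O(k)})$.

Given $\theta$ and these truth values, one can compute the value of
$\theta(\vec u)$ in space $\exp_1(s^{O(k)})$. Indeed, by
Lemma~\ref{lem:bound}(c) it is enough to search for a point of norm less than
$2^{5e}$ with the same truth values and to evaluate $\theta$ there. After padding,
this task is a single language in \cl{PSPACE}. By assumption, it has Boolean
formulae of size $\exp_1(s^{O(k)})$. Fix the inputs that describe $\theta$ and the
padding, and substitute the atoms for the other inputs.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AKS04} M.~Agrawal, N.~Kayal, N.~Saxena. PRIMES is in P.
\emph{Ann. of Math.} 160, 2004.

\bibitem{Ber80} L.~Berman. The complexity of logical theories.
\emph{Theoret. Comput. Sci.} 11, 1980.

\bibitem{BGW17} T.~Bogart, J.~Goodrick, K.~Woods. Parametric Presburger
arithmetic: logic, combinatorics, and quasi-polynomial behavior.
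\emph{Discrete Analysis} 2017:4.

\bibitem{CLS12} S.~Chen, N.~Li, S.~V.~Sam. Generalized Ehrhart polynomials.
\emph{Trans. Amer. Math. Soc.} 364, 2012.

\bibitem{CMS24} D.~Chistikov, A.~Mansutti, M.~R.~Starchak. Integer
linear-exponential programming in NP by quantifier elimination.
\emph{ICALP}, 2024.

\bibitem{CGST86} W.~Cook, A.~M.~H.~Gerards, A.~Schrijver, \'E.~Tardos.
Sensitivity theorems in integer linear programming.
\emph{Math. Programming} 34, 1986.

\bibitem{FR79} J.~Ferrante, C.~W.~Rackoff. \emph{The Computational Complexity of
Logical Theories}. Springer, 1979.

\bibitem{FR74} M.~J.~Fischer, M.~O.~Rabin. Super-exponential complexity of
Presburger arithmetic. \emph{SIAM--AMS Proc.} 7, 1974.

\bibitem{Gli13} P.~Glivick\'y. \emph{Study of Arithmetical Structures and
Theories with Regard to Representative and Descriptive Analysis}. PhD thesis,
Charles University, 2013.

\bibitem{God31} K.~G\"odel. \"Uber formal unentscheidbare S\"atze der Principia
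Mathematica und verwandter Systeme~I. \emph{Monatsh. Math. Phys.} 38, 1931.

\bibitem{Goo18} J.~Goodrick. Bounding quantification in parametric expansions of
Presburger arithmetic. \emph{Arch. Math. Logic} 57, 2018.

\bibitem{Gra89} E.~Gr\"adel. Dominoes and the complexity of subclasses of
logical theories. \emph{Ann. Pure Appl. Logic} 43, 1989.

\bibitem{Haa14} C.~Haase. Subclasses of Presburger arithmetic and the weak EXP
hierarchy. \emph{CSL-LICS}, 2014. arXiv:1401.5266.

\bibitem{HKMMZ24} C.~Haase, S.~N.~Krishna, K.~Madnani, O.~S.~Mishra,
G.~Zetzsche. An efficient quantifier elimination procedure for Presburger
arithmetic. \emph{ICALP}, 2024.

\bibitem{Ing37} A.~E.~Ingham. On the difference between consecutive primes.
\emph{Quart. J. Math.} 8, 1937.

\bibitem{KMS26} J.~Kaszycki, A.~Mansutti, M.~Starchak. Parametric
recognizability over the integers. arXiv:2611.41371, 2026.

\bibitem{MS25} A.~Mansutti, M.~R.~Starchak. One-parametric Presburger arithmetic
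has quantifier elimination. \emph{MFCS}, 2025. arXiv:2506.23730.

\bibitem{Nai82} M.~Nair. On Chebyshev-type inequalities for primes.
\emph{Amer. Math. Monthly} 89, 1982.

\bibitem{Opp78} D.~C.~Oppen. A $2^{2^{2^{pn}}}$ upper bound on the complexity of
Presburger arithmetic. \emph{J. Comput. System Sci.} 16, 1978.

\bibitem{Pap94} C.~H.~Papadimitriou. \emph{Computational Complexity}.
Addison-Wesley, 1994.

\bibitem{RL78} C.~R.~Reddy, D.~W.~Loveland. Presburger arithmetic with bounded
quantifier alternation. \emph{STOC}, 1978.

\bibitem{Wei90} V.~Weispfenning. The complexity of almost linear Diophantine
problems. \emph{J. Symbolic Comput.} 10, 1990.

\bibitem{Wei97} V.~Weispfenning. Complexity and uniformity of elimination in
Presburger arithmetic. \emph{ISSAC}, 1997.

\end{thebibliography}
\end{document}
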